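\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{LL}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\title{Short proofs of uniqueness for weak solutions \\ of two-dimensional fluid-solid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body moves in an incompressible fluid which fills a bounded planar domain. Glass and Sueur proved that, before any collision, solutions of Yudovich type (for the Euler equation) and of Leray type (for the Navier-Stokes equation) are unique. We derive both theorems from one pressure-free equation on a fixed domain. In the viscous case we estimate the difference of the momenta in a dual norm, so that the $H^2$ estimate for the steady Stokes problem replaces maximal regularity. In the inviscid case we use the log-Lipschitz modulus of the velocity directly, and need neither the vorticity nor any elliptic estimate.
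\end{abstract}

\section{Introduction}

This note gives simpler proofs of the two main results of Glass and Sueur \cite{GS}, namely the uniqueness of weak solutions for a rigid body in a planar fluid, inviscid or viscous. We first describe the model in a form which covers both cases.

The container $\Omega\subset\R^2$ is a smooth bounded connected open set. The body has mass $m>0$ and inertia $\cJ>0$. It starts from a smooth compact connected and simply connected set $\cS_0\subset\Omega$, with its center of mass at the origin, and we put $\cF_0:=\Omega\setminus\cS_0$. A position of the body is a point $q=(h,\theta)\in\R^2\times\R$. With $Q_\theta$ the rotation of angle $\theta$, we set
\[
\tau_q(y):=h+Q_\theta y,\qquad \cS(q):=\tau_q(\cS_0),\qquad \cF(q):=\Omega\setminus\cS(q).
\]
Along a motion $q(t)$ we write $\cS(t)$ and $\cF(t)$. The motion is \emph{collision-free} if $\cS(t)\subset\Omega$ for all $t\in[0,T]$. The fluid velocity $u$, the pressure $p$ and the position $q$ obey
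\begin{gather}
\label{fluid}
\partial_t u+(u\cdot\nabla)u-\nu\Delta u+\nabla p=0,\qquad \div u=0\qquad\text{in }\cF(t),\\
\label{newton}
mh''=-\int_{\partial\cS(t)}\T n\,d\sigma,\qquad
\cJ\theta''=-\int_{\partial\cS(t)}\T n\cdot(x-h)^\perp\,d\sigma .
\end{gather}
Here $\nu\in\{0,1\}$, $\T:=-p\Id+2\nu Du$, $Du$ is the symmetric part of $\nabla u$, $n$ is the normal pointing out of the fluid, and $x^\perp:=(-x_2,x_1)$. If $\nu=1$, then $u$ vanishes on $\partial\Omega$ and equals the solid velocity $h'+\theta'(x-h)^\perp$ on $\partial\cS(t)$. If $\nu=0$, these conditions are imposed on the normal component only. We always extend $u$ to $\Omega$ by the solid velocity.

A field $\phi$ is \emph{rigid} on $\cS(q)$ if $\phi=\ell_\phi+r_\phi(x-h)^\perp$ there, for some $(\ell_\phi,r_\phi)\in\R^2\times\R$. For two such fields we set
\[
(u,\phi)_q:=\int_{\cF(q)}u\cdot\phi\,dx+m\,\ell_u\cdot\ell_\phi+\cJ r_ur_\phi .
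\]
Let $H(q)$ be the space of the fields of $L^2(\Omega)$ which are rigid on $\cS(q)$ and $L^2$-orthogonal to $\nabla H^1(\Omega)$, that is, divergence free and tangent to $\partial\Omega$. If a $C^1$ field $\phi(t,\cdot)$ is rigid on $\cS(t)$ for each $t$, then so is $\partial_t\phi$, since
\begin{equation}\label{dtrigid}
\partial_t\phi=\ell_\phi'-r_\phi (h')^\perp+r_\phi'(x-h)^\perp\quad\text{on }\cS(t).
\end{equation}

\begin{Definition}\label{def}
Let $u_0\in H(0)$. A weak solution on $[0,T]$ with initial velocity $u_0$ is a pair
\[
(q,u)\in C^1([0,T];\R^3)\times L^\infty(0,T;L^2(\Omega)),\qquad\text{with } u\in L^2(0,T;H^1_0(\Omega))\text{ if }\nu=1,
\]
which has the following properties. First, $q(0)=0$ and $\cS(t)\subset\overline\Omega$, and for almost every $t$ one has $u(t)\in H(q(t))$ and $q'=(\ell_u,r_u)$. Second,
\begin{equation}\label{weak}
(u_0,\phi(0))_0+\int_0^T\Big[(u,\partial_t\phi)_{q}+\int_{\cF(t)}(u\otimes u-2\nu Du):D\phi\,dx\Big]\,dt=0
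\end{equation}
for all divergence free $\phi\in C^\infty_c([0,T)\times\Omega;\R^2)$ such that $\phi(t,\cdot)$ is rigid on $\cS(t)$ for every $t$.
\end{Definition}

\subsection{The Euler case}

Let $\nu=0$, and denote the log-Lipschitz norm on an open set $\cF$ by
\[
\|f\|_{\LL(\cF)}:=\|f\|_{L^\infty(\cF)}+\sup_{x\neq y}\frac{|f(x)-f(y)|}{|x-y|(1+\ln^-|x-y|)} .
\]
For bounded initial vorticity, \cite[Theorem 1]{GS} provides solutions of \eqref{fluid}-\eqref{newton}, up to a collision, in the class
\begin{equation}\label{GSclass}
q\in C^2([0,T]),\qquad u\in L^\infty(0,T;\LL(\cF(t)))\cap C^0([0,T];W^{1,k}(\cF(t)))\quad\text{for all }k<\infty .
\end{equation}
They are weak solutions in the above sense. Indeed Reynolds' formula and \eqref{fluid} give
\[
\frac{d}{dt}\int_{\cF(t)}u\cdot\phi\,dx=\int_{\cF(t)}u\cdot\big(\partial_t\phi+(u\cdot\nabla)\phi\big)\,dx-\int_{\partial\cS(t)}p\,\phi\cdot n\,d\sigma .
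\]
By \eqref{newton} the last integral equals $mh''\cdot\ell_\phi+\cJ\theta''r_\phi$. Adding the derivative of $mh'\cdot\ell_\phi+\cJ\theta'r_\phi$ and using \eqref{dtrigid}, one gets \eqref{weak}. In this computation the pressure is taken in $L^\infty(0,T;H^1(\cF(t)))$, which is how \eqref{newton} is given a meaning in \cite{GS}. Remark \ref{rem:pressure} below shows that this regularity is automatic in the class \eqref{GSclass}. The next statement therefore contains \cite[Theorem 2]{GS}.

\begin{Theorem}\label{thm:Euler}
Let $\nu=0$, and let $(q_1,u_1)$ and $(q_2,u_2)$ be weak solutions on $[0,T]$ with the same initial velocity, such that
\begin{equation}\label{LLbound}
\operatorname*{ess\,sup}_{0<t<T}\big(\|u_i(t)\|_{\LL(\cF_i(t))}+\|u_i(t)\|_{H^1(\cF_i(t))}\big)<\infty,\qquad i=1,2.
\end{equation}
If $q_1$ is collision-free, then $(q_1,u_1)=(q_2,u_2)$.
\end{Theorem}

The result is due to Yudovich \cite{Yudovich} when there is no body, and to Glass, Lacave and Sueur \cite{GLS} when $\Omega=\R^2$. The proof in \cite{GS} uses the transport of the vorticity, the Kirchhoff potentials, and $\div$/curl estimates in $L^k$ which are linear in $k$ and uniform in the position of the body. None of these is needed here. We split the velocity into a Lipschitz part and a uniformly small remainder, which is an elementary counterpart of the frequency splittings used for a fluid alone, see \cite{Chemin,Vishik}. The final limiting argument is that of Yudovich.

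\subsection{The Navier-Stokes case}

Let $\nu=1$. Weak solutions exist for every $u_0\in H(0)$, see \cite{DE,GLSe,SMST}. The formulation in \cite[Definition 1]{GS} involves the density $\rho$ of the system. For fields which are rigid on the body one has $\int_\Omega\rho\,u\cdot\phi=(u,\phi)_q$, so the solutions considered there, with the no-slip condition on $\partial\Omega$, satisfy Definition \ref{def}. The next statement is therefore \cite[Theorem 4]{GS}.

\begin{Theorem}\label{thm:NS}
Let $\nu=1$, and let $(q_1,u_1)$ and $(q_2,u_2)$ be weak solutions on $[0,T]$ with the same initial velocity. If $q_1$ is collision-free, then $(q_1,u_1)=(q_2,u_2)$.
\end{Theorem}

Takahashi \cite{Takahashi} had earlier treated $H^1$ data, and uniqueness may fail after a collision \cite{Starovoitov}. In \cite{GS} one solution is carried to the fluid domain of the other, and the difference is estimated in $L^2$. The error terms then contain $\partial_tu_2$, $\nabla^2u_2$ and $\nabla p_2$. To control them, the authors multiply the solution by $t$, apply the $L^{4/3}$ maximal regularity theory of Geissert, G\"otze and Hieber \cite{GGH} to an auxiliary linear system, and prove uniqueness for the weak solutions of that system. Bravin's extension to slip conditions \cite{Bravin} also rests on maximal regularity. The weak-strong uniqueness theorem of Muha, Ne\v{c}asov\'a and Rado\v{s}evi\'c \cite{MNR}, whose argument covers the planar case, again goes through a regularity result for the pressure.

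We avoid these terms by making two changes. We subtract the \emph{momenta} of the two solutions rather than their velocities, and we estimate this difference in the \emph{dual} of the energy space. The time derivative of the momentum in that space is exactly what \eqref{weak} provides. The dissipation controls the $L^2$ norm of the difference of the velocities, which is enough to control the distance between the two bodies. So the proof needs no additional regularity of the solutions, no pressure and no energy inequality.

Estimating a difference of solutions through the inverse Stokes operator is a known device. In particular Giorgini, Miranville and Temam \cite{GMT} used it to handle a variable viscosity in the Navier-Stokes-Cahn-Hilliard system. We have not found it applied to the present problem.

\subsection{Structure of the paper}

Section \ref{sec:basic} rewrites \eqref{weak} on a fixed domain. Changes of variables of this kind go back to \cite{IW} and are used in \cite{Takahashi,GS}. As is usual for elastic boundaries (see e.g.\ \cite{LR}), we take an explicit diffeomorphism and correct for its Jacobian by the Piola transform. From \cite{GS} we keep the idea of including the distance between the bodies in the Gronwall functional, but we use none of the results of that paper. Theorems \ref{thm:Euler} and \ref{thm:NS} are proved in Sections \ref{sec:Euler} and \ref{sec:NS}, which are independent of each other.

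We rely on three textbook facts about a fixed smooth bounded domain $\mathcal O\subset\R^2$. For the first two see \cite[Chapter I, Theorems 1.4 and 1.6, Proposition 2.3]{Temam}. The third is Ladyzhenskaya's inequality.
\begin{itemize}
\item[(a)] The divergence free fields of $C_c^\infty(\mathcal O)$ are dense in $\{w\in L^2(\mathcal O):\div w=0,\ w\cdot n=0\}$ and in $\{w\in H^1_0(\mathcal O):\div w=0\}$.
\item[(b)] If $w\in H_0^1(\mathcal O)$ is divergence free, $f\in L^2(\mathcal O)$, and $\int\nabla w:\nabla\psi=\int f\cdot\psi$ for all divergence free $\psi\in H^1_0(\mathcal O)$, then $\|w\|_{H^2}\leq C\|f\|_{L^2}$.
\item[(c)] For $f\in H^1(\mathcal O)$ one has $\|f\|_{L^4}^2\leq C\|f\|_{L^2}\|f\|_{H^1}$.
\end{itemize}

\section{A basic change of variables}\label{sec:basic}

We write $H:=H(0)$, with scalar product $(\cdot,\cdot):=(\cdot,\cdot)_0$ and norm $\|\cdot\|$. This norm is equivalent to that of $L^2(\Omega)$. We also set $V:=H\cap H^1_0(\Omega)$, with $\|v\|_V:=\|\nabla v\|_{L^2(\Omega)}$. Let $\cD$ be the space of the divergence free fields of $C^\infty_c(\Omega)$ which are rigid near $\cS_0$.

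Fix $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\cS_0$. For $\varphi\in H$, the field
\[
\cE\varphi:=\nabla^\perp\Big(\chi(y)\big(\ell_\varphi\cdot y^\perp+\tfrac12r_\varphi|y|^2\big)\Big)\in\cD
\]
agrees with $\varphi$ on $\cS_0$. Applying (a) to $\varphi-\cE\varphi$ in $\cF_0$ shows that $\cD$ is dense in $H$ and in $V$.

\subsection{The equation on the fixed domain}

Define
\[
\Psi_q(y):=y+\chi(y)(\tau_q(y)-y),\qquad j_q:=\det\nabla\Psi_q,\qquad A_q:=j_q^{-1}\nabla\Psi_q .
\]
If $\delta>0$ is small and $|q|\leq\delta$, then $|\nabla\Psi_q-\Id|\leq1/2$ on $\R^2$. So $\Psi_q$ is a diffeomorphism of $\R^2$, smooth with respect to $q$. It is the identity outside a compact subset of $\Omega$, it equals $\tau_q$ near $\cS_0$, and it maps $\cF_0$ onto $\cF(q)$. From now on $|q|\leq\delta$.

The Piola transform $P_q$ is defined by $(P_qv)\circ\Psi_q=A_qv$. It satisfies
\[
\int_\Omega P_qv\cdot\nabla f=\int_\Omega v\cdot\nabla(f\circ\Psi_q)\qquad\text{for all }f\in H^1(\Omega).
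\]
Since $A_q=Q_\theta$ near $\cS_0$, it is an isomorphism from $H$ onto $H(q)$, and the rigid part of $P_qv$ has components
\[
L_qv:=(Q_\theta\ell_v,r_v).
\]
Both $P_q$ and $P_q^{-1}$ are bounded, uniformly in $q$, for the $L^2$, $H^1$ and log-Lipschitz norms, on $\Omega$ or on the fluid domains.

We now introduce the three terms of the equation. The \emph{inertia operator} $M_q\in\mathcal L(H)$ is given by
\[
(M_qv,\varphi):=(P_qv,P_q\varphi)_q=\int_{\cF_0}j_q\,A_qv\cdot A_q\varphi+m\,\ell_v\cdot\ell_\varphi+\cJ r_vr_\varphi .
\]
It is symmetric and smooth in $q$, and $M_0=\Id$. We decrease $\delta$ so that $\|M_q-\Id\|\leq1/2$. The \emph{viscous form} on $V\times V$ is
\[
a_q(v,\varphi):=\int_\Omega\nabla(P_qv):\nabla(P_q\varphi)=2\int_{\cF(q)}D(P_qv):D(P_q\varphi).
\]
The second equality holds because the fields are divergence free, belong to $H^1_0(\Omega)$ and are rigid on $\cS(q)$. Note that $a_0$ is the scalar product of $V$. Lastly, for $v\in H$ let
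\[
\dot A_q[v]:=(L_qv\cdot\nabla_q)A_q,\qquad s_q[v]:=A_q^{-1}(L_qv\cdot\nabla_q)\Psi_q,\qquad b_q[v]:=v-s_q[v].
\]
The fields $\dot A_q[v]$ and $s_q[v]$ are smooth in $(q,y)$ and linear in $(\ell_v,r_v)$, so each of their derivatives in $(q,y)$ is bounded by $C\|v\|$. Moreover $s_q[v]$ equals $\ell_v+r_vy^\perp$ near $\cS_0$ and vanishes near $\partial\Omega$. Hence
\begin{equation}\label{btangent}
b_q[v]\cdot n=0\ \text{ on }\partial\cF_0,\qquad \|\div b_q[v]\|_{L^\infty(\cF_0)}\leq C\|v\| .
\end{equation}
The \emph{convective form} is the trilinear form
\begin{equation}\label{defB}
B_q(v,w,\varphi):=\int_{\cF_0}A_qw\cdot(b_q[v]\cdot\nabla)(A_q\varphi)+\int_{\cF_0}j_q\,A_qw\cdot\dot A_q[v]\varphi+m\,r_v\,\ell_w\cdot\ell_\varphi^\perp .
\end{equation}

\begin{Proposition}\label{prop:eq}
Let $(q,u)$ be a weak solution, let $I\subset[0,T]$ be a compact interval on which $|q|<\delta$, and set $v:=P_q^{-1}u\in L^\infty(I;H)$. Then $q'=L_qv$, and for each $\varphi\in\cD$ the function $(M_qv,\varphi)$ lies in $W^{1,1}(I)$ and satisfies
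\begin{equation}\label{eq}
\frac{d}{dt}(M_qv,\varphi)+\nu\,a_q(v,\varphi)=B_q(v,v,\varphi).
\end{equation}
If $0\in I$, its value at $t=0$ is $(u_0,\varphi)$.
\end{Proposition}

\begin{proof}
The identity $q'=L_qv$ restates $q'=(\ell_u,r_u)$. Let $\phi(t):=P_{q(t)}\varphi$, and let $\zeta\in C_c^\infty([0,T))$ be supported in the interior of $I$ relative to $[0,T]$.

The field $\zeta\phi$ is only $C^1$ in time, but \eqref{weak} holds for it. To see this, take smooth $q_n\to q$ in $C^1(I)$. The field $\zeta P_{q_n}\varphi$ is smooth, divergence free and compactly supported. It is rigid on the image by $\tau_{q_n(t)}$ of a fixed neighborhood of $\cS_0$, hence on $\cS(t)$ for large $n$. It is thus a test field, and it converges to $\zeta\phi$ in $C^1([0,T]\times\overline\Omega)$.

Differentiating $\phi\circ\Psi_q=A_q\varphi$ with respect to $y$ and to $t$ gives
\[
j_q\,(\nabla\phi\circ\Psi_q)A_q=\nabla(A_q\varphi),\qquad
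(\partial_t\phi)\circ\Psi_q+(\nabla\phi\circ\Psi_q)A_qs_q[v]=\dot A_q[v]\varphi .
\]
Since $u\circ\Psi_q=A_qv$, it follows that
\[
j_q\big(\partial_t\phi+(u\cdot\nabla)\phi\big)\circ\Psi_q=(b_q[v]\cdot\nabla)(A_q\varphi)+j_q\dot A_q[v]\varphi .
\]
So $\int_{\cF(t)}(u\cdot\partial_t\phi+u\otimes u:D\phi)$ is the sum of the two integrals in $B_q(v,v,\varphi)$. On the body, \eqref{dtrigid} gives $\partial_t\phi=r_v(Q_\theta\ell_\varphi)^\perp-r_\varphi(Q_\theta\ell_v)^\perp$. The solid part of $(u,\partial_t\phi)_q$ is therefore $m\,r_v\,\ell_v\cdot\ell_\varphi^\perp$. Thus \eqref{weak} reads
\[
\zeta(0)(u_0,\varphi)+\int_I\Big[\zeta'\,(M_qv,\varphi)+\zeta\,\big(B_q(v,v,\varphi)-\nu a_q(v,\varphi)\big)\Big]\,dt=0,
\]
which is the claim.
\end{proof}

\subsection{Reduction to a local statement}\label{sec:local}

Consider two solutions as in Theorem \ref{thm:Euler} or Theorem \ref{thm:NS}. Let $t_0\in[0,T]$ be the largest time such that $q_1=q_2$ on $[0,t_0]$ and $u_1=u_2$ almost everywhere on $(0,t_0)\times\Omega$. We suppose that $t_0<T$ and look for a contradiction.

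The common position of the body at time $t_0$ lies in $\Omega$, so we may use it as the reference position. That is, we move the origin to $h_1(t_0)$, measure angles from $\theta_1(t_0)$, and call this position $\cS_0$. Then $q_1(t_0)=q_2(t_0)=0$. Choose a compact interval $I$, which is a neighborhood of $t_0$ in $[0,T]$, on which $|q_1|,|q_2|<\delta$. If $t_0>0$ we take $0\notin I$, so that the initial data play no role. Proposition \ref{prop:eq} then applies on $I$ to both $v_i:=P_{q_i}^{-1}u_i$. We set
\[
\hat q:=q_1-q_2,\qquad \hat v:=v_1-v_2,\qquad z:=M_{q_1}v_1-M_{q_2}v_2,\qquad R:=\|\hat v\|+|\hat q| .
\]
It suffices to show that $R=0$ almost everywhere on $(t_0,t_1)$ for some $t_1>t_0$.

For each $\varphi\in\cD$, the continuous representative of $(z,\varphi)$ satisfies
\begin{equation}\label{z0}
(z,\varphi)(t_0)=0 .
\end{equation}
For $t_0=0$ this holds because the initial data agree, and for $t_0>0$ because $z$ vanishes to the left of $t_0$.

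Below, $C$ may depend on the geometry, on $m$ and $\cJ$, and on the norms of the two solutions, but not on $t$, $t_1$ or $\eps$. Since $v_2$ is bounded in $H$ and $q_i'=L_{q_i}v_i$, we have
\begin{equation}\label{zv}
z=M_{q_1}\hat v+(M_{q_1}-M_{q_2})v_2,\qquad \|z-M_{q_1}\hat v\|\leq C|\hat q|,\qquad \|z\|+|\hat q'|\leq CR .
\end{equation}
Finally, the difference of the right hand sides of \eqref{eq} is
\begin{equation}\label{Bhat}
\hat B(\varphi):=B_{q_1}(v_1,\hat v,\varphi)+B_{q_1}(\hat v,v_2,\varphi)+(B_{q_1}-B_{q_2})(v_2,v_2,\varphi).
\end{equation}

\section{Proof of Theorem \ref{thm:Euler}}\label{sec:Euler}

Here $\nu=0$. By \eqref{LLbound}, $v_1$ and $v_2$ are essentially bounded on $I$ with values in the subspace $W\subset H$ defined by the norm
\[
\|v\|_W:=\|v\|+\|v\|_{\LL(\cF_0)}+\|v\|_{H^1(\cF_0)} .
\]

\subsection{A priori estimates}

For $b,f,g\in H^1(\cF_0)$ with $b\cdot n=0$ on $\partial\cF_0$, the divergence theorem gives
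\begin{equation}\label{ibp}
\int_{\cF_0}f\cdot(b\cdot\nabla)g=-\int_{\cF_0}g\cdot\big((b\cdot\nabla)f+(\div b)f\big).
\end{equation}
With \eqref{btangent}, this turns \eqref{defB}, for $v,w\in W$, into
\begin{equation}\label{B2}
B_q(v,w,\varphi)=-\int_{\cF_0}A_q\varphi\cdot(b_q[v]\cdot\nabla)(A_qw)+\tilde B_q(v,w,\varphi),
\end{equation}
where $\tilde B_q$ and $\nabla_q\tilde B_q$ are trilinear forms bounded on $H^3$, uniformly in $q$. Formula \eqref{B2} extends $B_q(v,w,\cdot)$ to $H$, and shows that
\begin{equation}\label{BEuler}
|B_q(v,w,\varphi)|+|\nabla_qB_q(v,w,\varphi)|\leq C\|v\|_W\|w\|_W\|\varphi\| .
\end{equation}

\begin{Lemma}\label{lem:lip}
The maps $M_{q_i}v_i$ and $v_i$ are Lipschitz from $I$ to $H$. Moreover $(z',\varphi)=\hat B(\varphi)$ for almost every $t$ and all $\varphi\in H$, and $\hat v(t_0)=0$.
\end{Lemma}

\begin{proof}
By \eqref{BEuler}, the right hand side of \eqref{eq} defines an element of $L^\infty(I;H)$. As $\cD$ is dense in $H$, this element is the time derivative of $M_{q_i}v_i$. Since $t\mapsto M_{q_i(t)}^{-1}$ is $C^1$, the map $v_i$ is Lipschitz too. The last claim follows from \eqref{z0} and \eqref{zv}.
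\end{proof}

The log-Lipschitz modulus is exploited through the following lemma.

\begin{Lemma}\label{lem:LL}
Let $b,f,g\in H^1(\cF_0)$, with $b\cdot n=0$ on $\partial\cF_0$ and $g\in\LL(\cF_0)$. Then for $0<\eps<1$,
\[
\Big|\int_{\cF_0}f\cdot(b\cdot\nabla)g\Big|\leq C\|g\|_{\LL}\Big((1+|\ln\eps|)\|b\|_{L^2}\|f\|_{L^2}+\eps\|b\|_{H^1}\|f\|_{H^1}\Big).
\]
\end{Lemma}

\begin{proof}
We may assume that $f$ and $g$ are scalar and that $\|g\|_{\LL}=1$. Put $\Lambda:=1+|\ln\eps|$. For all $d>0$ one has $d(1+\ln^-d)\leq\Lambda d+\eps$. This is clear for $d\geq\eps$, and it follows from $d\ln(\eps/d)\leq\eps$ for $d<\eps$. Hence $|g(x)-g(y)|\leq\Lambda|x-y|+\eps$. Following McShane \cite{McShane}, set
\[
g_\eps(x):=\inf_{y\in\cF_0}\big(g(y)+\Lambda|x-y|\big).
\]
This function is $\Lambda$-Lipschitz, and $0\leq g-g_\eps\leq\eps$. The integral with $g_\eps$ in place of $g$ is at most $\Lambda\|b\|_{L^2}\|f\|_{L^2}$ in absolute value. By \eqref{ibp}, the one with $g-g_\eps$ is at most $C\eps\|b\|_{H^1}\|f\|_{H^1}$.
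\end{proof}

\begin{Remark}\label{rem:pressure}
The argument of Lemma \ref{lem:lip} also justifies what was said about the pressure in the introduction. Let $(q,u)$ be collision-free, belong to the class \eqref{GSclass} and satisfy the boundary conditions. Assume only that \eqref{fluid} holds in the sense of distributions. Near any given time, take the current position as the reference one. Then \eqref{eq} holds for those $\varphi\in\cD$ which are supported in $\cF_0$. By (a) and \eqref{BEuler}, $\Pi M_qv$ is Lipschitz, where $\Pi$ is the orthogonal projection of $H$ onto $H_0:=\{\varphi\in H:\varphi=0\text{ on }\cS_0\}$. Now $\cE v$ is Lipschitz because $q\in C^2$, the field $v-\cE v$ belongs to $H_0$, and $\Pi M_q$ is coercive on $H_0$. So $v$ is Lipschitz with values in $H$. Differentiating $u\circ\Psi_q=A_qv$ in time, we see that $\partial_tu$, and hence $\nabla p$, lies in $L^\infty(0,T;L^2(\cF(t)))$.
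\end{Remark}

\subsection{Uniqueness: proof of Theorem \ref{thm:Euler}}

The function $E:=(M_{q_1}\hat v,\hat v)+|\hat q|^2$ is Lipschitz, comparable to $R^2$, and vanishes at $t_0$. With primes denoting time derivatives, \eqref{zv} gives
\[
\frac12\frac{d}{dt}(M_{q_1}\hat v,\hat v)=(z',\hat v)-\frac12(M_{q_1}'\hat v,\hat v)-\big([(M_{q_1}-M_{q_2})v_2]',\hat v\big)\leq\hat B(\hat v)+CR^2 .
\]
Here we used Lemma \ref{lem:lip} and the bound $\|M_{q_1}'-M_{q_2}'\|\leq C(|\hat q|+|\hat q'|)\leq CR$.

We estimate the three terms of $\hat B(\hat v)$ in \eqref{Bhat}, writing the first two in the form \eqref{B2}. Their $\tilde B$ parts are bounded by $CR^2$.
\begin{itemize}
\item In the first term, the integral equals $\frac12\int_{\cF_0}(\div b_{q_1}[v_1])\,|A_{q_1}\hat v|^2$ by \eqref{ibp}. It is bounded by $CR^2$ because of \eqref{btangent}.
\item In the second term, we apply Lemma \ref{lem:LL} with $b=b_{q_1}[\hat v]$, $f=A_{q_1}\hat v$ and $g=A_{q_1}v_2$. The fields $b$ and $f$ are bounded by $CR$ in $L^2(\cF_0)$ and by $C$ in $H^1(\cF_0)$. So the integral is bounded by $C(1+|\ln\eps|)R^2+C\eps$.
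\item The third term is bounded by $C|\hat q|\,\|\hat v\|\leq CR^2$, by \eqref{BEuler}.
\end{itemize}
As $|\hat q'|\leq CR$, we obtain
\[
E'\leq C(1+|\ln\eps|)E+C\eps\qquad\text{for every }\eps\in(0,1).
\]
By Gronwall's lemma, $E(t)\leq e^{C(t-t_0)}\eps^{1-C(t-t_0)}$ for $t\geq t_0$ in $I$. Letting $\eps\to0$ gives $E(t)=0$ when $0\leq t-t_0<1/C$. This is the contradiction required in Section \ref{sec:local}. \qed

\section{Proof of Theorem \ref{thm:NS}}\label{sec:NS}

Here $\nu=1$. We have $v_i\in L^\infty(I;H)\cap L^2(I;V)$, so by (c)
\begin{equation}\label{L4}
k:=\|v_1\|_{L^4(\Omega)}+\|v_2\|_{L^4(\Omega)}\in L^4(I).
\end{equation}
We regard elements of $H$ as elements of $V'$ through $(\cdot,\cdot)$. Let $G:V'\to V$ be the Riesz isomorphism, defined by $a_0(Gf,\psi)=\langle f,\psi\rangle$ for $\psi\in V$.

\subsection{A priori estimates}

All the estimates of this subsection are stationary. Let $(\alpha,\beta,\gamma)$ be a permutation of $(2,4,4)$. H\"older's inequality in \eqref{defB} gives
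\begin{equation}\label{BNS}
|B_q(v,w,\varphi)|+|\nabla_qB_q(v,w,\varphi)|\leq C\|v\|_{L^\alpha(\Omega)}\|w\|_{L^\beta(\Omega)}\|\varphi\|_{W^{1,\gamma}(\Omega)} .
\end{equation}

\begin{Lemma}\label{lem:stokes}
If $f\in H$ and $\varphi=Gf$, then
\[
\|\varphi\|_{H^2(\cF_0)}\leq C\|f\|,\qquad \|\varphi\|_{W^{1,4}(\Omega)}\leq C\|\varphi\|_V^{1/2}\|f\|^{1/2}.
\]
\end{Lemma}

\begin{proof}
We have $\|\varphi\|_V\leq C\|f\|$, and therefore $\|\cE\varphi\|_{H^2(\Omega)}\leq C\|f\|$. Test the definition of $G$ with divergence free fields of $H^1_0(\cF_0)$, extended by zero. This shows that (b) applies in $\cF_0$ to $\varphi-\cE\varphi$, with right hand side $f+\Delta\cE\varphi$, and the first bound follows. The second bound follows from (c) on $\cF_0$, and from the rigidity of $\varphi$ on $\cS_0$.
\end{proof}

\begin{Lemma}\label{lem:visc}
For $v,\varphi\in V$ with $\varphi\in H^2(\cF_0)$, and $|q|,|\tilde q|\leq\delta$, one has
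\[
|(a_q-a_{\tilde q})(v,\varphi)|\leq C|q-\tilde q|\,\|v\|\,\|\varphi\|_{H^2(\cF_0)} .
\]
\end{Lemma}

\begin{proof}
The change of variables $x=\Psi_q(y)$ gives
\[
a_q(v,\varphi)=\sum_{|\alpha|,|\beta|\leq1}\int_\Omega c_{\alpha\beta}(q,y)\,\partial^\alpha v\cdot\partial^\beta\varphi\,dy,
\]
with smooth matrices $c_{\alpha\beta}$. Let $K$ be the closure of $\{0<\chi<1\}$, a compact subset of $\cF_0$. Outside $K$ the map $\Psi_q$ is locally $\tau_q$ or the identity, so the integrand is $\nabla v:\nabla\varphi$, whatever $q$ is. Hence $c_{\alpha\beta}(q,\cdot)-c_{\alpha\beta}(\tilde q,\cdot)$ is supported in $K$, and its $C^1$ norm is at most $C|q-\tilde q|$. We conclude by integrating by parts to remove the derivative from $v$. No boundary term appears.
\end{proof}

\subsection{Uniqueness: proof of Theorem \ref{thm:NS}}

By \eqref{L4} and \eqref{BNS} with $\gamma=2$, the functionals $a_{q_i}(v_i,\cdot)$ and $B_{q_i}(v_i,v_i,\cdot)$ belong to $L^2(I;V')$. Since $\cD$ is dense in $V$, \eqref{eq} holds in $V'$. Thus $z\in H^1(I;V')$, and $z(t_0)=0$ by \eqref{z0}. We set
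\[
\varphi:=Gz\in H^1(I;V),\qquad E:=\|\varphi\|_V^2+|\hat q|^2 .
\]
The function $E$ is absolutely continuous, $E(t_0)=0$, and $\frac12\frac{d}{dt}\|\varphi\|_V^2=a_0(\varphi',\varphi)=\langle z',\varphi\rangle$. So for almost every $t$,
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|\varphi\|_V^2+a_0(\hat v,\varphi)=\hat B(\varphi)-(a_{q_1}-a_0)(\hat v,\varphi)-(a_{q_1}-a_{q_2})(v_2,\varphi).
\end{equation}
Since $\|z\|\leq CR$, Lemma \ref{lem:stokes} gives $\|\varphi\|_{H^2(\cF_0)}\leq CR$ and $\|\varphi\|_{W^{1,4}(\Omega)}\leq CR^{1/2}E^{1/4}$. We now go through the terms of \eqref{energy}.
\begin{itemize}
\item By the definition of $G$, by \eqref{zv}, and since $\|\hat v\|=R-|\hat q|$,
\[
a_0(\hat v,\varphi)=(z,\hat v)\geq\tfrac12\|\hat v\|^2-C|\hat q|\,\|\hat v\|\geq\tfrac12R^2-C|\hat q|R .
\]
\item By Lemma \ref{lem:visc}, the last two terms of \eqref{energy} are bounded by $C|q_1|R^2+C|\hat q|R$.
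\item In each of the three terms of \eqref{Bhat} we use \eqref{BNS} with $\gamma=4$, putting one factor $v_i$ in $L^4$ and the other velocity in $L^2$. This gives
\[
|\hat B(\varphi)|\leq CkR\,\|\varphi\|_{W^{1,4}(\Omega)}\leq CkR^{3/2}E^{1/4}.
\]
\end{itemize}
Since $q_1(t_0)=0$, we can choose $t_1>t_0$ in $I$ such that $C|q_1|\leq1/4$ on $[t_0,t_1]$. Using also $|\hat q'|\leq CR$ and Young's inequality, we get on this interval
\[
\tfrac12E'+\tfrac14R^2\leq CRE^{1/2}+CkR^{3/2}E^{1/4}\leq\tfrac18R^2+C(1+k^4)E .
\]
By \eqref{L4} and Gronwall's lemma, $E=0$ on $[t_0,t_1]$. The same inequality then shows that $R=0$ almost everywhere on $(t_0,t_1)$. This is the contradiction required in Section \ref{sec:local}. \qed

\begin{thebibliography}{99}

\bibitem{Bravin} M. Bravin, On the weak uniqueness of ``viscous incompressible fluid + rigid body'' system with Navier slip-with-friction conditions in a 2D bounded domain, arXiv:1803.08765.

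\bibitem{Chemin} J.-Y. Chemin, \emph{Perfect incompressible fluids}, Oxford University Press, 1998.

\bibitem{DE} B. Desjardins, M. J. Esteban, On weak solutions for fluid-rigid structure interaction: compressible and incompressible models, Comm. Partial Differential Equations 25 (2000).

\bibitem{GGH} M. Geissert, K. G\"otze, M. Hieber, $L^p$-theory for strong solutions to fluid-rigid body interaction in Newtonian and generalized Newtonian fluids, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{GMT} A. Giorgini, A. Miranville, R. Temam, Uniqueness and regularity for the Navier-Stokes-Cahn-Hilliard system, SIAM J. Math. Anal. 51 (2019); arXiv:1810.11554.

\bibitem{GLS} O. Glass, C. Lacave, F. Sueur, On the motion of a small body immersed in a two dimensional incompressible perfect fluid, Bull. Soc. Math. France 142 (2014); arXiv:1104.5404.

\bibitem{GS} O. Glass, F. Sueur, Uniqueness results for weak solutions of two-dimensional fluid-solid systems, Arch. Ration. Mech. Anal. 218 (2015). Statement numbers refer to arXiv:1203.2894.

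\bibitem{GLSe} M. D. Gunzburger, H.-C. Lee, G. A. Seregin, Global existence of weak solutions for viscous incompressible flows around a moving rigid body in three dimensions, J. Math. Fluid Mech. 2 (2000).

\bibitem{IW} A. Inoue, M. Wakimoto, On existence of solutions of the Navier-Stokes equation in a time dependent domain, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977).

\bibitem{LR} D. Lengeler, M. R\r{u}\v{z}i\v{c}ka, Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell, Arch. Ration. Mech. Anal. 211 (2014).

\bibitem{McShane} E. J. McShane, Extension of range of functions, Bull. Amer. Math. Soc. 40 (1934).

\bibitem{MNR} B. Muha, \v{S}. Ne\v{c}asov\'a, A. Rado\v{s}evi\'c, A uniqueness result for 3D incompressible fluid-rigid body interaction problem, J. Math. Fluid Mech. 23 (2021); arXiv:1904.05102.

\bibitem{SMST} J. A. San Mart\'in, V. Starovoitov, M. Tucsnak, Global weak solutions for the two-dimensional motion of several rigid bodies in an incompressible viscous fluid, Arch. Ration. Mech. Anal. 161 (2002).

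\bibitem{Starovoitov} V. N. Starovoitov, Nonuniqueness of a solution to the problem on motion of a rigid body in a viscous incompressible fluid, J. Math. Sci. 130 (2005).

\bibitem{Takahashi} T. Takahashi, Analysis of strong solutions for the equations modeling the motion of a rigid-fluid system in a bounded domain, Adv. Differential Equations 8 (2003).

\bibitem{Temam} R. Temam, \emph{Navier-Stokes equations. Theory and numerical analysis}, AMS Chelsea Publishing, 2001.

\bibitem{Vishik} M. Vishik, Incompressible flows of an ideal fluid with vorticity in borderline spaces of Besov type, Ann. Sci. \'Ecole Norm. Sup. 32 (1999).

\bibitem{Yudovich} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).

\end{thebibliography}

\end{document}
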